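\documentclass{article}
\usepackage{amssymb,amsthm,amsmath}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\bi}{\mathbf{i}}
\newcommand{\bj}{\mathbf{j}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\codim}{\operatorname{codim}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\title{Families of uniruled complete intersections in positive characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We bound families of uniruled complete intersections in positive characteristic. Riedl and Woolf proved that a general non-Fano complete intersection is not uniruled, and that uniruled hypersurfaces of degree $d$ in $\PP^n$ have codimension at least $d-n$. We show that the smooth uniruled non-Fano complete intersections lie in a closed set whose codimension tends to infinity with the dimension, uniformly in the characteristic and the multidegree. For hypersurfaces the codimension is at least exponential in $n$, even in the Calabi--Yau case. We also replace $d-n$ by $\binom{d-1}{n}$, which determines the order of growth in $d$ of the dimension of the uniruled locus.
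\end{abstract}

\section{Introduction}

In characteristic zero, a smooth projective variety with effective canonical class cannot be covered by rational curves. In particular, no smooth complete intersection of multidegree $(d_1,\ldots,d_k)$ in $\PP^n$ with $\sum d_i\geq n+1$ is uniruled.

In characteristic $p$ a covering family may be inseparable, and Shioda found unirational Fermat surfaces of unbounded degree \cite{Sh}. One can ask how large the set of exceptions is. Riedl and Woolf proved that a general non-Fano complete intersection is not uniruled, and that uniruled hypersurfaces of degree $d$ have codimension at least $d-n$ \cite[Theorem 1.1, Corollary 4.2]{RW}. Patakfalvi and Zdanowicz proved that smooth weakly ordinary varieties with trivial canonical bundle are never uniruled \cite{PZ}. For Calabi--Yau hypersurfaces, both results give codimension one. More is known for quartic surfaces: the smooth uniruled ones are supersingular, so they have at most nine moduli \cite{Ar}.

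In this paper we show that the codimension is large in high dimension. Let $\HH$ be the Hilbert scheme of complete intersections of multidegree $(d_1,\ldots,d_k)$ in $\PP^n$, and let $m=n-k$ be their dimension.

\begin{theorem}\label{main}
Suppose that $\sum d_i\geq n+1$ and $m\geq2$. Let $c$ be the codimension in $\HH$ of the Zariski closure of the set of smooth, geometrically uniruled complete intersections. In every characteristic $p>0$ the following hold.
\begin{enumerate}
\item[(a)] We have $c\geq m^{1/5}/3$.
\item[(b)] If $e$ is a positive integer with $3e\leq\min d_i$ and $3e(k+1)\leq n+1$, then
\[ c\geq \frac{1}{6(k+1)}\binom{n+1}{e}. \]
\end{enumerate}
\end{theorem}

For large degrees a different argument gives more, and it allows singularities.

\begin{theorem}\label{large}
Suppose that $m\geq1$. Let $Z\subset\HH$ be an irreducible subvariety whose geometric generic member $X$ is integral and uniruled. Then
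\[ \codim Z\geq\sum_{i=1}^k h^0(X,\OO_X(d_i-n-k)). \]
\end{theorem}

For hypersurfaces this bound is $\binom{d-1}{n}$. It is attained when $n=2$. For every fixed $n$, it implies that the dimension of the locus of uniruled hypersurfaces grows like $d^{n-1}$, while $\dim\HH$ grows like $d^n$. Together the two theorems give the following.

\begin{corollary}\label{hyp}
Let $n\geq3$ and $d\geq n+1$. Every family of smooth uniruled hypersurfaces of degree $d$ in $\PP^n$ has codimension at least
\[ \max\left\{\binom{d-1}{n},\ \frac1{12}\binom{n+1}{\lfloor (n+1)/6\rfloor}\right\}. \]
This number is at least $\epsilon\cdot1.56^n$, and at least $\epsilon\,(\dim\HH)^{1/4}$, for an absolute constant $\epsilon>0$.
\end{corollary}

For Calabi--Yau hypersurfaces this exceeds one as soon as $n\geq11$, and for $n=59$ it exceeds $6\cdot10^9$. We do not determine the exact codimension. The obstruction behind Theorem \ref{main} is the height of the Artin--Mazur formal group, and we will see that for Calabi--Yau hypersurfaces in characteristic $3$ this obstruction cannot give more than $3^n$.

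The infinitesimal study of height strata goes back to van der Geer--Katsura \cite{GK} and Ogus \cite{O}. Kawakami, Takamatsu and Yoshikawa computed heights of complete intersections by a Frobenius recursion \cite{KTY}, and Takamatsu and Yoshikawa studied the Jacobian rank of the equations of the strata \cite{TY}. Our argument starts from a relation between first derivatives and propagates it to derivatives of high order. It also borrows two ideas. One is to multiply the tangent space by polynomials, as in explicit Noether--Lefschetz theory \cite{G}. The other is to lower the exponent of an equation by differentiating, as in the work of Bhatt and Singh \cite{BS}.

Throughout, $\Bbbk$ is an algebraically closed field of characteristic $p>0$.

\section{Preliminaries on formal groups}

In this section we replace uniruledness by a closed condition which also makes sense for singular complete intersections. We assume that $m\geq2$.

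Let $X$ be a flat family of complete intersections of dimension $m$ over a noetherian ring $A$. The Artin--Mazur functor on nilpotent $A$-algebras is
\[ \Phi_X(\mathfrak n)=H^m(X,1+\OO_X\otimes_A\mathfrak n). \]
Since $H^{m-1}(\OO)$ and $H^{m+1}(\OO)$ vanish on all fibers, $\Phi_X$ is a smooth commutative formal group, and its formation commutes with base change. Its tangent space is $H^m(X,\OO_X)$, whose rank we denote by $p_g$. Over a perfect field its Cartier module is $H^m(X,W\OO_X)$. See \cite[II]{AM} and \cite{St}.

\begin{lemma}\label{torsion}
If $X$ is a smooth uniruled complete intersection over an algebraically closed field, then $p^{p_g}$ annihilates $\Phi_X$.
\end{lemma}
\begin{proof}
For a smooth projective uniruled variety of dimension $m$, the module $M=H^m(X,W\OO_X)$ is torsion; see \cite[Section 4]{PZ}, and also \cite{E}. The Verschiebung $V$ is injective on $M$, and $M$ is $V$-adically separated. Let $M_i$ be the kernel of $p^i$, so that $M_i\cap VM=VM_i$. The images of the $M_i$ form an increasing chain in the $p_g$-dimensional space $M/VM$. Thus $M_{i+1}=M_i+VM_{i+1}$ for some $i\leq p_g$. Then $p^iM_{i+1}=Vp^iM_{i+1}$, so $p^iM_{i+1}=0$. Since $M$ is torsion, $M=M_i$. The lemma follows because the Cartier module functor is faithful.
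\end{proof}

Write $S_a$ for the space of forms of degree $a$ in $x_0,\ldots,x_n$, and let $U\subset\bigoplus S_{d_i}$ be the open set of regular sequences. The fiber of $U\to\HH$ over $X$ is open in $\bigoplus (I_X)_{d_i}$. These fibers have constant dimension, so codimensions in $\HH$ may be computed in $U$.

\begin{definition}
Let $\Sigma\subset U$ be the locus where $p^{p_g}$ annihilates $\Phi_X$.
\end{definition}

Locally on the base, this is the vanishing of the coefficients of some power series. Hence $\Sigma$ is the preimage of a closed subset of $\HH$, and by Lemma \ref{torsion} it suffices to prove the bounds of Theorem \ref{main} for $\Sigma$.

If $\sum d_i=n+1$, then $p_g=1$ and $\Sigma$ is the locus of infinite height. In this case the formal group is known explicitly.

\begin{theorem}[{Stienstra, \cite[Theorem 1]{St}}]\label{stienstra}
Let $A$ be noetherian and flat over $\mathbb Z$. Let $X\subset\PP^n_A$ be flat over $A$ and defined by a regular sequence $F_1,\ldots,F_k$ with $\sum d_i=n+1$. Then $\Phi_X$ has a formal group law with logarithm $\sum_{r\geq1}\beta_r\tau^r/r$, where $\beta_r$ is the coefficient of $(x_0\cdots x_n)^{r-1}$ in $(F_1\cdots F_k)^{r-1}$.
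\end{theorem}

\begin{corollary}\label{divisible}
Suppose in addition that $A$ is a discrete valuation ring with uniformizer $p$, and that the special fiber has infinite height. Then $p^h$ divides $\beta_{p^h}$ for all $h$.
\end{corollary}
\begin{proof}
We have $[p](\tau)=py$ with $y\in\tau A[[\tau]]$. So the logarithm equals $p^{-1}\log(py)=\sum\beta_r(p^{r-1}/r)y^r$, which has coefficients in $A$.
\end{proof}

\section{Non-uniruledness outside a locus of large codimension}

In this section we prove Theorem \ref{main}. Most of the work is in the Calabi--Yau case. We allow arbitrary singularities there, so that the general case will follow by degeneration.

\begin{theorem}\label{cy}
Suppose that $\sum d_i=n+1$ and $m\geq2$. Then the codimension $c$ of each irreducible component of $\Sigma$ satisfies the bounds (a) and (b) of Theorem \ref{main}.
\end{theorem}

The proof has three steps. We first collect the derivatives of $\beta_{p^h}$ into a linear functional on a graded ring. We then show that a combination of these functionals vanishes in degree one, but not on certain explicit elements of high degree. Finally, if the component had small codimension, differentiating along it would force vanishing on one of those elements.

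\subsection{Derivatives of the logarithm}

Fix a component $Z$ of $\Sigma$ of codimension $c$, and let $L=\Bbbk(Z)$. Choose a separating transcendence basis $z$ of $L$. Let $\Lambda$ be the finite unramified extension, with residue field $L$, of the completion of $W(\Bbbk)[z]_{(p)}$. The Frobenius lift with $z_i\mapsto z_i^p$ extends to a Frobenius lift $\sigma$ of $\Lambda$. The derivations $\partial/\partial z_i$ also extend, so every $\Bbbk$-derivation of $L$ lifts to $\Lambda$. Choose forms $F_1,\ldots,F_k$ over $\Lambda$ lifting the generic point of $Z$.

Let $R$ be the polynomial ring in $t_1,\ldots,t_k,x_0,\ldots,x_n$, bigraded by
\[ \deg t_\alpha=(1,-d_\alpha),\qquad \deg x_i=(0,1). \]
Its coefficients will lie in $\Lambda$, in $L$, or in a purely transcendental extension $L'$ of $L$. Derivations of $L$ are extended to $L'$ by killing the new indeterminates, and they act on $R$ through its coefficients. We have $S_a=R_{0,a}$, and we write $R_j=R_{j,0}$. Thus $R_1$ is the space of tuples of equations, and $F=\sum t_\alpha F_\alpha\in R_1$.

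Let $q=p^h$ with $h\geq1$. Let $\ell_q$ extract the coefficient of $(x_0\cdots x_n)^{q-1}$, and write $(a)_j=a(a-1)\cdots(a-j+1)$. Define a $\Lambda$-linear map $\Gamma_h:\bigoplus_j R_j\to\Lambda[1/p]$ by
\[ \Gamma_h(t^{\bj}A)=p^{1-h}\prod_\alpha(q-1)_{j_\alpha}\cdot\ell_q\Big(A\prod_\alpha F_\alpha^{\,q-1-j_\alpha}\Big), \]
where $A$ is a form in $x$ of degree $\sum j_\alpha d_\alpha$. The value is zero if some $j_\alpha\geq q$.

\begin{definition}
Fix a monomial order on $R$. An element $g\in R_k$ is \emph{split} if its initial term is $t_1\cdots t_kx_0\cdots x_n$.
\end{definition}

\begin{lemma}\label{functionals}
Each $\Gamma_h$ takes values in $\Lambda$. Its reduction $\gamma_h$ modulo $p$, extended linearly to $L'$, has the following properties.
\begin{enumerate}
\item[(i)] $\gamma_h(1)=0$.
\item[(ii)] $\partial(\gamma_h(P))=\gamma_h(\partial P)+\gamma_h(P\,\partial F)$ for all $P\in R_j$ and all $\Bbbk$-derivations $\partial$ of $L$.
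\item[(iii)] If $g$ is split and $Q\in R_1$ is a monomial, then $\gamma_1(g^{p-1})=(-1)^k$, $\gamma_1(g^{p-1}Q^p)=0$, and
\[ \gamma_h(g^{p-1}Q^p)=(-1)^{k+1}\gamma_{h-1}(Q)^p\qquad(h\geq2). \]
\end{enumerate}
\end{lemma}
\begin{proof}
By Corollary \ref{divisible}, $\Gamma_h(1)=p^{1-h}\beta_q\in p\Lambda$. This gives (i).

Next we derive a recursion. Let $h\geq2$ and $q=pq'$, and suppose that all $j_\alpha<q$. Put $b_\alpha=\lfloor j_\alpha/p\rfloor$ and $r_\alpha=pb_\alpha+p-1-j_\alpha$. Then
\[ q-1-j_\alpha=r_\alpha+p(q'-1-b_\alpha),\qquad \prod_\alpha(q-1)_{j_\alpha}=\varepsilon\, p^{|\bb|}\prod_\alpha(q'-1)_{b_\alpha}, \]
where $\varepsilon=\prod_\alpha\prod_{1\leq l\leq j_\alpha,\ p\nmid l}(q-l)$ is a unit. Let $u$ be the $\Lambda$-linear map on $\Lambda[x]$ which sends $(x_0\cdots x_n)^{p-1}x^{pv}$ to $x^v$ and kills all other monomials. It satisfies $\ell_q(A(x)B(x^p))=\ell_{q'}(u(A)B)$. Write $F_\alpha^p=F_\alpha^\sigma(x^p)+p\Delta_\alpha$, and expand $(F_\alpha^p)^{q'-1-b_\alpha}$ by the binomial theorem. Since $(q'-1)_b\binom{q'-1-b}{i}=(q'-1)_{b+i}/i!$, we obtain
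\begin{equation}\label{recursion}
\Gamma_h(t^{\bj}A)=\varepsilon\sum_{\bi\in\mathbb N^k}\frac{p^{|\bb|+|\bi|-1}}{\bi!}\,\Gamma^\sigma_{h-1}\Big(t^{\bb+\bi}\,u\Big(A\prod_\alpha F_\alpha^{r_\alpha}\Delta_\alpha^{i_\alpha}\Big)\Big).
\end{equation}
Here $\Gamma^\sigma_{h-1}$ is obtained by applying $\sigma$ to the values of $\Gamma_{h-1}$ on monomials.

Clearly $\Gamma_1$ is integral. Suppose that $\Gamma_{h-1}$ is integral. For $\bi\neq0$ we have $v_p(\bi!)\leq|\bi|-1$, so the corresponding term of \eqref{recursion} lies in $p^{|\bb|}\Lambda$. The term with $\bi=0$ lies in $p^{|\bb|-1}\Lambda$. If $\bb=0$, this term is a multiple of $p^{-1}\Gamma_{h-1}^\sigma(1)$, so it is still integral. Thus $\Gamma_h$ is integral. Moreover, modulo $p$ the sum vanishes when $|\bb|\geq2$, and only the term with $\bi=0$ survives when $|\bb|=1$.

For a monomial $P$, property (ii) follows by applying a lift of $\partial$ to the definition of $\Gamma_h$. The general case follows from the Leibniz rule.

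For (iii), write $g^{p-1}=\sum t^{\bj}A_{\bj}$, where $|\bj|=k(p-1)$. If $\bj\neq(p-1,\ldots,p-1)$, then some $j_\alpha\geq p$. Such a term is killed by $\gamma_1$. After multiplication by $Q^p$ it has $|\bb|\geq2$, so it is killed by every $\gamma_h$. For $\bj=(p-1,\ldots,p-1)$, the form $A_{\bj}$ has degree $(p-1)(n+1)$, and $u(A_{\bj})=\ell_p(A_{\bj})=1$ because $g$ is split. The first formula now follows from Wilson's theorem, and the second from the factor $t_\alpha^p$ in $Q^p$. For the third, apply \eqref{recursion} to $t^{\bj}A_{\bj}Q^p$. There $|\bb|=1$, all $r_\alpha$ vanish, and $\varepsilon\equiv(-1)^{k+1}$, so the value is the reduction of $(-1)^{k+1}\Gamma_{h-1}^\sigma(Q)$.
\end{proof}

\subsection{Tangent spaces to the locus of infinite height}

The following proposition contains all the information about $Z$ that we will use. A product of subspaces of $R$ means the span of the products of their elements.

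\begin{proposition}\label{key}
There is a subspace $T\subset R_1$, defined over $L$ and of codimension at most $2c$, with the following property. Let $\fa\subset L'[t,x]$ be an ideal and $\nu\geq1$ an integer such that
\begin{equation}\label{condition}
\fa^{\nu j}\cap R_{j+1}\ \subset\ \big(\fa^{\nu(j-1)+1}\cap R_j\big)\cdot T\qquad\text{for all }j\geq1.
\end{equation}
Then $\fa^{\nu(k+1)}$ contains no split element.
\end{proposition}
\begin{proof}
As $\partial$ runs over the $\Bbbk$-derivations of $L$, the elements $\partial F$ form the tangent space to $Z$ at its generic point, which has codimension $c$ in $R_1$. Each $\gamma_h$ vanishes on this space, by (i) and (ii) of Lemma \ref{functionals}. Hence there is a least $s\leq c+1$ such that the restrictions of $\gamma_1,\ldots,\gamma_s$ to $R_1$ are linearly dependent. Choose $a_h\in L$, with $a_s=1$, such that
\[ \gamma=\sum_{h=1}^s a_h\gamma_h \]
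vanishes on $R_1$. Let $T$ be the space of those $\partial F$ with $\partial a_1=\cdots=\partial a_{s-1}=0$. Its codimension is at most $c+s-1\leq2c$. For these derivations, identity (ii) holds with $\gamma$ in place of $\gamma_h$.

We claim that $\gamma$ vanishes on $\fa^{\nu(j-1)}\cap R_j$ for all $j\geq1$. This holds for $j=1$. Suppose that it holds for $j$, and let $P\in\fa^{\nu(j-1)+1}\cap R_j$. Both $P$ and $\partial P$ lie in $\fa^{\nu(j-1)}\cap R_j$. So (ii) shows that $\gamma$ vanishes on $PT$, and \eqref{condition} gives the claim for $j+1$.

Now suppose that $g\in\fa^{\nu(k+1)}$ is split. The element $g^{p-1}$, and the elements $g^{p-1}Q^p$ for monomials $Q\in R_1$, lie in $\fa^{\nu(k+1)(p-1)}$. Each of them belongs to some $R_j$ with $0\leq j-1\leq(k+1)(p-1)$. By the claim, $\gamma$ kills them all. If $s=1$, this contradicts $\gamma_1(g^{p-1})\neq0$. If $s\geq2$, then (iii) gives
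\[ \sum_{h=2}^s a_h\gamma_{h-1}(Q)^p=0\qquad\text{for all monomials }Q\in R_1. \]
But the matrix $(\gamma_h(Q))_{h<s,\,Q}$ has rank $s-1$ by the minimality of $s$, and raising its entries to the $p$th power preserves the rank. This contradicts $a_s=1$.
\end{proof}

It remains to construct large ideals satisfying \eqref{condition}. We use $\nu=3$ for the bound (b), and $\nu=2$ for the bound (a).

\begin{proof}[Proof of Theorem \ref{cy}(b)]
Let $A\in R_{1,-e}$ have indeterminate coefficients, and let $L'$ be obtained by adjoining them to $L$. We extend $T$ to $L'$ and put
\[ K=\{f\in S_e: fA\in T\}. \]
This space has codimension at most $2c$ in $S_e$. We first show that
\begin{equation}\label{square}
K\cdot K\cdot R_{1,-e}\subset S_eT.
\end{equation}
Given a monomial $B\in R_{1,-e}$, let $\delta$ be differentiation with respect to the coefficient of $B$ in $A$. It preserves $T$, since $T$ has a basis defined over $L$. So for $f,f'\in K$ we have
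\[ f'fB=f'\,\delta(fA)-(\delta f)(f'A)\in S_eT, \]
which proves \eqref{square}.

Let $\fa$ be the ideal generated by $K$. The space $\fa^{3j}\cap R_{j+1}$ is spanned by products $f_1\cdots f_{3j}\,t^{\bj}x^w$ with $f_i\in K$ and $|\bj|=j+1$. Choose $\alpha$ with $j_\alpha>0$. Since all $d_i\geq3e$, we have $|w|=\sum j_id_i-3je\geq d_\alpha$. Hence $t^{\bj}x^w$ has a factor $B\in R_{1,-e}$. Applying \eqref{square} to $f_1f_2B$ leaves $3j-2$ factors from $K$. This proves \eqref{condition} with $\nu=3$.

At most $2c$ monomials of degree $e$ fail to be initial monomials of elements of $K$. Choose $3(k+1)$ pairwise coprime squarefree monomials of degree $e$ in the $x_i$ uniformly at random. This is possible because $3e(k+1)\leq n+1$, and each of them is uniformly distributed among $\binom{n+1}{e}$ monomials. If $6(k+1)c<\binom{n+1}{e}$, then with positive probability all of them are initial monomials of elements of $K$. Multiply the corresponding monic elements by the unused variables $x_i$ and by $t_1\cdots t_k$. The result is a split element of $\fa^{3(k+1)}$, contradicting Proposition \ref{key}.
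\end{proof}

\begin{proof}[Proof of Theorem \ref{cy}(a)]
We may assume that all $d_i\geq2$. Indeed, $\mathrm{GL}_{n+1}$ acts transitively on the choices for the linear equations, and once these are fixed, membership in $\Sigma$ depends only on the restrictions of the other equations to their zero locus. So eliminating them changes neither $m$ nor $c$.

Let $\Psi$ be the space of linear functionals on $R_{1,1}$ which vanish on $S_1T$. We first bound its dimension. Let $\mathcal B$ be the set of monomials of $R_1$ which are not initial monomials of $T$, so that $|\mathcal B|\leq2c$. If a monomial of $R_{1,1}$ is not an initial monomial of $S_1T$, then its quotient by each $x_i$ dividing it lies in $\mathcal B$. It is therefore either the least common multiple of two members of $\mathcal B$, or of the form $t_\alpha x_i^{d_\alpha+1}$ with $t_\alpha x_i^{d_\alpha}\in\mathcal B$. Thus $\dim\Psi\leq\binom{2c+1}{2}\leq4c^2$.

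Let $E$ be the span of the $t_\alpha$ with $d_\alpha=2$, and let $\psi\in\Psi$. The space $K_\psi=\{f\in S_1:\psi(fR_1)=0\}$ is the kernel of a map $S_1\to(R_1/T)^*$, so it has codimension at most $2c$. For $\tau\in E$ we have $\tau S_2\subset R_1$, so the functional $\psi(\tau\,\cdot\,)$ on $S_3$ factors through $\operatorname{Sym}^3(S_1/K_\psi)$. Hence $\{\tau\in E:\psi(\tau S_3)=0\}$ has codimension at most $8c^3$ in $E$. Intersecting over a basis of $\Psi$, we obtain subspaces $K\subset S_1$ and $K'\subset E$ with
\[ KR_1+K'S_3\subset S_1T,\qquad \codim K+\codim K'\leq 8c^3+32c^5\leq40c^5. \]

Let $\fa$ be generated by $K$ and $K'$. The space $\fa^{2j}\cap R_{j+1}$ is spanned by products $f_1\cdots f_{2j}\,t^{\bj}x^w$ with each $f_i$ in $K$ or $K'$. If all the $f_i$ lie in $K$, then $t^{\bj}x^w$ has a factor $B\in R_1$, because all $d_i\geq2$. Otherwise we may assume that $f_1\in K'$. The whole product has degree at least $2j+2$ in $x$, so $|w|\geq3$ and $x^w$ has a factor $B\in S_3$. In both cases $f_1B\in S_1T$. This proves \eqref{condition} with $\nu=2$.

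Choose monic bases of $K$ and $K'$ with distinct initial variables. The product of their members and of all the remaining variables is split. Proposition \ref{key} therefore gives $\dim K+\dim K'\leq2k+1$. Since $n+1=\sum d_i$, it follows that
\[ 40c^5\geq n+\dim E-2k=\sum_i\max(d_i-2,1)-1\geq\frac12\sum_i(d_i-1)-1=\frac{m-1}{2}. \]
As $m\geq2$, we get $c^5\geq m/160$, and so $c\geq m^{1/5}/3$.
\end{proof}

\subsection{Complete intersections of general type}

We now degenerate to complete intersections containing a Calabi--Yau complete intersection of the same dimension.

\begin{proof}[Proof of Theorem \ref{main}]
Let $Z$ be a component of $\Sigma$ of codimension $c$. Its closure $\overline Z$ in $\bigoplus S_{d_i}$ is a cone. Choose integers $1\leq d_i'\leq d_i$ with $\sum d_i'=n+1$. In case (b) we also require $d_i'\geq3e$, which is possible because $3ek\leq n+1$. Consider the linear map
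\[ \iota:\bigoplus S_{d_i'}\to\bigoplus S_{d_i},\qquad (F_i)_i\mapsto(x_i^{d_i-d_i'}F_i)_i. \]
The set $\iota^{-1}(\overline Z)$ contains the origin, so it has a component $Z'$ of codimension at most $c$.

Suppose first that $\iota(Z')$ meets $U$. The generic point of $Z'$ then defines complete intersections $X'\subset X$ of dimension $m$, with multidegrees $(d_i')$ and $(d_i)$. Since $\Sigma$ is closed in $U$, a power of $p$ annihilates $\Phi_X$. The map $\Phi_X\to\Phi_{X'}$ is surjective, because $H^m$ is right exact on abelian sheaves on $X$. So a power of $p$ annihilates the one-dimensional group $\Phi_{X'}$, which therefore has infinite height. Theorem \ref{cy} gives the required lower bound for $\codim Z'$, and hence for $c$.

Suppose instead that every tuple in $\iota(Z')$ has a zero locus of dimension greater than $m$. For each $(F_i)\in Z'$ there is then a set $I\subset\{1,\ldots,k\}$ such that the $x_l$ with $l\in\{1,\ldots,k\}\setminus I$, followed by the $F_i$ with $i\in I$, do not form a regular sequence. Thus some $F_i$ vanishes on a component of the zero locus of the preceding forms. That component has dimension at least $m+1$. By projecting it onto $\PP^{m+1}$, we see that it imposes at least $\binom{m+1+d_i'}{d_i'}$ conditions on $F_i$. Hence
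\[ c\geq\codim Z'\geq\min_i\binom{m+1+d_i'}{d_i'}\geq m+2, \]
which gives (a). In case (b) we have $m+1\geq\frac23(n+1)\geq e$, and so
\[ c\geq\binom{m+1+2e}{2e}=\prod_{l=1}^e\frac{m+1+l}{l}\cdot\frac{m+1+e+l}{e+l}\geq\prod_{l=1}^e\frac{3(m+1)}{2l}\geq\binom{n+1}{e}. \qedhere \]
\end{proof}

\subsection{Hypersurfaces of infinite height}

The following examples show how far the height can take us. They can also be obtained from the criterion of \cite{KTY}.

\begin{proposition}
Let $p$ be odd and $n\geq3$. Every hypersurface of degree $n+1$ whose equation $F_1$ lies in $(x_0^p,\ldots,x_n^p)$ has infinite height.
\end{proposition}
\begin{proof}
Lift $F_1$ to the same ideal over $W(\Bbbk)$ and define $\Gamma_h$ as before. The identity \eqref{recursion} does not depend on any hypothesis on the height. We show by induction that $\Gamma_h$ is integral, and is divisible by $p$ on $R_0$ and $R_1$. For $h=1$ this holds because $F_1^{p-2}\in(x_0^p,\ldots,x_n^p)$. In the inductive step, integrality follows as in Lemma \ref{functionals}. On $R_j$ with $j\leq1$, the term $i=0$ of \eqref{recursion} vanishes, since $u(AF_1^{p-1-j})=0$. The term $i=1$ is divisible by $p$ by induction. For $i\geq2$, the factor $p^{i-1}/i!$ is divisible by $p$.

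Thus $p^h$ divides $\beta_{p^h}$ for all $h$. The $p$-typical logarithm is then integral, so the formal group is additive.
\end{proof}

For $n\geq p$ this linear system is very ample, so its general member is smooth. When $p=3$ its codimension is at most $3^n$. So in characteristic $3$, the locus of smooth Calabi--Yau hypersurfaces of infinite height has codimension between $\epsilon\cdot1.56^n$ and $3^n$, in a space of dimension $4^{n-o(n)}$. We do not know whether these examples are uniruled.

\section{Uniruled complete intersections of large degree}

In this section we prove Theorem \ref{large}. The idea is that a member of a family of uniruled varieties is determined, up to finitely many choices, by its intersection with a hypersurface having few rational curves. Such hypersurfaces are provided by \cite[Theorem 4.1 and the proof of Corollary 4.2]{RW}.

\begin{theorem}[Riedl--Woolf]\label{few}
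Let $\Bbbk$ be uncountable, and let $D\subset\PP^n$ be a very general hypersurface of degree $n+k$, where $k\geq1$. Then the rational curves on $D$ lie in a countable union of subvarieties of codimension at least $k$ in $D$.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{large}]
We may assume that $\Bbbk$ is uncountable and, after shrinking $Z$, that all its members are integral. Let $\overline Z$ be the closure of $Z$ in the full Hilbert scheme of $\PP^n$. Rational curves specialize to connected unions of rational curves, so every member of $\overline Z$ is covered by rational curves; see \cite[IV.1]{K}. Take $D$ as in Theorem \ref{few}. Since $\dim D-k=m-1$, no $m$-dimensional component of a member of $\overline Z$ lies in $D$.

Let $\HH^\circ\subset\HH$ be the open set of complete intersections meeting $D$ properly, and let $\rho:\HH^\circ\to\operatorname{Hilb}(D)$ send $X$ to $X\cap D$. We claim that $\rho$ has finite fibers on $Z$. Suppose that it contracts a curve $B\subset Z$ to a point $[Y]$. The members of $\overline B$ sweep out a closed set $W$ of dimension $m+1$. But $W\cap D$ is the union of $Y$ and the finitely many sets $X_b\cap D$ with $b\in\overline B\setminus B$, so it has dimension at most $m-1$. This is impossible for a hypersurface section of $W$, which proves the claim.

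Write $H_X$ for the Hilbert function of $X$. The tuples of equations defining $X$ form a nonempty open subset of $\bigoplus(I_X)_{d_i}$. Likewise, those cutting out $X\cap D$ on $D$ form a nonempty open subset of $\bigoplus(I_{X\cap D})_{d_i}$. Therefore
\[ \dim\HH=\sum_i H_X(d_i),\qquad \dim Z\leq\dim\rho(\HH^\circ)=\sum_i H_{X\cap D}(d_i). \]
Finally, $H_X(d_i)-H_{X\cap D}(d_i)=H_X(d_i-n-k)=h^0(X,\OO_X(d_i-n-k))$.
\end{proof}

For hypersurfaces, this says that a uniruled family has dimension at most
\[ \binom{d+n}{n}-\binom{d-1}{n}-1. \]
When $n=2$ this is $3d-1$, the dimension of the family of rational plane curves. For fixed $n$ it is asymptotic to $(n+1)d^{n-1}/(n-1)!$. On the other hand, the rational hypersurfaces $x_0G_{d-1}(x_1,\ldots,x_n)+G_d(x_1,\ldots,x_n)=0$ form a family of dimension asymptotic to $2d^{n-1}/(n-1)!$. So the exponent $n-1$ is optimal.

\begin{proof}[Proof of Corollary \ref{hyp}]
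The two bounds are Theorem \ref{large} and Theorem \ref{main}(b), with $k=1$ and $e=\lfloor(n+1)/6\rfloor$; the second is trivial if $e=0$. By Stirling's formula the second bound is $(6/5^{5/6})^{n+o(n)}$, and $6/5^{5/6}>1.56$.

Put $N=\binom{n+d}{n}$ and $p_g=\binom{d-1}{n}$. If $d\leq3n/2$, then $N\leq(2.5^{2.5}/1.5^{1.5})^n\leq1.56^{4n}$. If $d>3n/2$, then $p_g\geq3^{\lfloor n/2\rfloor}$, so $4^n=O(p_g^3)$. Since $S_d=S_{d-n-1}S_{n+1}$, we then have $N\leq p_g\binom{2n+1}{n}\leq4^np_g=O(p_g^4)$. In both cases the maximum is at least a constant multiple of $N^{1/4}$.
\end{proof}

\end{document}
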